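\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,fullpage,hyperref}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Sing}{\mathfrak{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the one-swap formula]{A short proof of the one-swap formula for mean values of long Dirichlet polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamieh and Ng showed that a smoothed additive divisor conjecture implies the Conrey--Keating formula, with its zero-swap and one-swap terms, for mean values of long Dirichlet polynomials with shifted divisor coefficients. We give a short, self-contained proof of their theorem, with the same hypotheses and the same error term.
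\end{abstract}

\maketitle

\section{Introduction}

The moments
\[
 I_k(T)=\int_0^T|\zeta(\tfrac12+it)|^{2k}\,dt
\]
of the Riemann zeta function were evaluated asymptotically by Hardy and Littlewood for $k=1$ and by Ingham for $k=2$. Keating and Snaith \cite{KS} predicted the leading term for every $k$, and the recipe of \cite{CFKRS} predicts the lower order terms. An arithmetic route to these predictions is to replace $\zeta(s)^k$ by a Dirichlet polynomial of length greater than $T$, whose mean square is governed by additive divisor sums. Goldston and Gonek \cite{GG} proved general mean value theorems for such polynomials, and Conrey and Gonek \cite{CG} used this approach to study the sixth and eighth moments. Conrey and Keating \cite{CK} then showed heuristically that the additive divisor sums produce the ``one-swap'' terms of the recipe. Hamieh and Ng \cite{HN} made this implication a theorem, and the purpose of this article is to prove that theorem in a few pages.

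Let $\I=\{a_1,\dots,a_k\}$ and $\J=\{b_1,\dots,b_\ell\}$ be sets of complex numbers with
\begin{gather}
 |a_i|,\ |b_j|\ll\frac1{\log T}\quad\text{for all } i,j, \label{size}\\
 |a_i-a_j|\gg\frac1{\log T}\quad\text{and}\quad|b_i-b_j|\gg\frac1{\log T}\quad\text{for } i\ne j. \label{spacing}
\end{gather}
For a finite multiset $U\subset\mathbb C$, define $\sigma_U(n)$ by $\sum_n\sigma_U(n)n^{-s}=\prod_{u\in U}\zeta(s+u)$. We write $U_s=\{u+s:u\in U\}$, so that $\sigma_{U_s}(n)=n^{-s}\sigma_U(n)$. Fix a smooth non-negative function $\varphi$ on $[0,\infty)$ with $\varphi=1$ on $[0,1]$ and $\varphi=0$ on $[\frac32,\infty)$. Let $\omega:\R\to\mathbb C$ be smooth, and suppose that
\begin{equation}\label{omega}
 \operatorname{supp}\omega\subset[c_1T,c_2T],\qquad \omega^{(j)}(t)\ll_j T_0^{-j}\quad(j\ge0),\qquad T^{\nu}\le T_0\ll T,
\end{equation}
where $0<c_1<c_2$ and $\nu>0$ are constants. The mean value in question is
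\[
 \D_{\I,\J;\omega}(K)=\int_\R\omega(t)\sum_{m=1}^\infty\frac{\sigma_\I(m)}{m^{\frac12+it}}\varphi\Big(\frac mK\Big)\sum_{n=1}^\infty\frac{\sigma_\J(n)}{n^{\frac12-it}}\varphi\Big(\frac nK\Big)\,dt .
\]
Its main terms are built from the following functions.

\begin{defn}
For finite multisets $U,V$, let
\begin{gather}
 \mathcal B(U,V)=\sum_{n=1}^\infty\frac{\sigma_U(n)\sigma_V(n)}n,\qquad \Z(U,V)=\prod_{u\in U,\,v\in V}\zeta(1+u+v),\nonumber\\
 \A(U,V)=\prod_p\bigg(\prod_{u\in U,\,v\in V}(1-p^{-1-u-v})\sum_{j=0}^\infty\frac{\sigma_U(p^j)\sigma_V(p^j)}{p^j}\bigg).\label{Adef}
\end{gather}
Given $a\in\I$ and $b\in\J$, put $\I'=\I\setminus\{a\}$, $\J'=\J\setminus\{b\}$ and
\[
 \kappa_{a,b}=\Z(\I',\{-a\})\,\Z(\{-b\},\J').
\]
\end{defn}

Let $\Phi_2(s)=\int_0^\infty\varphi(u)^2u^{s-1}\,du$, and fix $c\in(0,\frac12)$. The zero-swap and one-swap terms are
\[
 \M_0=\int_\R\omega(t)\,dt\cdot\frac1{2\pi i}\int_{(c)}\Phi_2(s)K^s\mathcal B(\I_s,\J)\,ds
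 \qquad\text{and}\qquad
 \M_1=\sum_{a\in\I,\,b\in\J}\kappa_{a,b}J_{a,b},
\]
where
\begin{equation}\label{Jdef}
\begin{split}
 J_{a,b}=\int_\R\omega(t)\,\frac1{2\pi i}\int_{(c)}&\Phi_2(s)K^s\Big(\frac t{2\pi}\Big)^{-s-a-b}\zeta(1-s-a-b)\\
 &\times\Z(\I'_s,\J')\,\A(\I'\cup\{-b-s\},\J'_s\cup\{-a\})\,ds\,dt .
\end{split}
\end{equation}

The arithmetic hypothesis concerns the sums
\[
 D_f(r)=\sum_{\substack{m,n\ge1\\ m-n=r}}\sigma_\I(m)\sigma_\J(n)f(m,n),
\]
and involves the following singular series.

\begin{defn}
Define multiplicative functions of $q$ by
\begin{equation}\label{Gdef}
 g_U(s,q)=\prod_{p^j\|q}\frac{\sum_{i\ge0}\sigma_U(p^{i+j})p^{-is}}{\sum_{i\ge0}\sigma_U(p^i)p^{-is}},\qquad
 G_U(s,q)=\sum_{d\mid q}\frac{\mu(d)d^s}{\phi(d)}\sum_{e\mid d}\frac{\mu(e)}{e^s}g_U\Big(s,\frac{qe}d\Big).
\end{equation}
With Ramanujan's sum $c_q(r)=\sum_{d\mid(q,r)}d\,\mu(q/d)$, let
\[
 \Sing_{a,b}(r)=\sum_{q=1}^\infty\frac{c_q(r)G_\I(1-a,q)G_\J(1-b,q)}{q^{2-a-b}}\qquad(r\ne0).
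\]
\end{defn}

\begin{conj}[The additive divisor conjecture, as formulated in \cite{HN}]
The following statement, denoted $\mathcal{AD}_{k,\ell}(\vartheta,C,\beta)$, is true for some $\vartheta\in[\frac12,1)$, $C\ge0$ and $\beta\in(0,1]$. Suppose that $X$ is large, $Y\asymp X$, $P>1$ and $1\le R\ll X^\beta$. Suppose that $\I$ and $\J$ consist of $k$ and $\ell$ distinct numbers of size $O(1/\log X)$. For $1\le|r|\le R$, let $f_r$ be smooth and supported in $[X,2X]\times[Y,2Y]$, with $x^my^nf_r^{(m,n)}(x,y)\ll_{m,n}P^{m+n}$. Then, for each $\e>0$,
\begin{equation}\label{AD}
 \sum_{1\le|r|\le R}\bigg(D_{f_r}(r)-\sum_{a\in\I,\,b\in\J}\kappa_{a,b}\Sing_{a,b}(r)\int_{\max(0,r)}^\infty\frac{f_r(x,x-r)}{x^a(x-r)^b}\,dx\bigg)\ll RP^CX^{\vartheta+\e}.
\end{equation}
\end{conj}

We prove the following result, which is \cite[Theorem 1.1]{HN}.

\begin{thm}[Hamieh--Ng]\label{main}
Let $k,\ell\ge2$ and assume $\mathcal{AD}_{k,\ell}(\vartheta,C,\beta)$. Fix $\eta>0$ and $\nu>(1-\beta)(1+\eta)$, and put $K=T^{1+\eta}$. If \eqref{size}, \eqref{spacing} and \eqref{omega} hold, then for every $\e>0$
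\[
 \D_{\I,\J;\omega}(K)=\M_0+\M_1+O\Big(K^{\vartheta+\e}\Big(\frac T{T_0}\Big)^{1+C}\Big).
\]
\end{thm}

\noindent{\bf Remarks}.
\begin{enumerate}
\item In \cite{HN} the exponent $\nu$ is called $b$, and is required to exceed $(1-\beta)(1+\eta)/(1-\epsilon)$ for some $\epsilon\in(0,1)$. This is equivalent to our condition.
\item The restriction $c<\frac12$ is only a normalization. Proposition \ref{H} continues the integrand of \eqref{Jdef} holomorphically to $\Re(s)\ge c$, so for large $T$ every fixed $c>0$ gives the same main terms.
\item As noted in \cite{HN}, the work of Hughes and Young \cite{HY} supplies $\mathcal{AD}_{2,2}(\frac34,\frac54,1)$. \c{C}i\c{c}ek, Hamieh and Ng \cite{CHN} used the resulting unconditional case of the theorem to obtain all lower order terms for the ordinary divisor function.
\end{enumerate}

Let us compare the argument with earlier work. The proof in \cite{HN}, which builds on \cite{HY} and \cite{Ng}, is the only previous one known to us. It integrates over $x$ in \eqref{AD} for each fixed $t$. This gives beta integrals, and the resulting quotients of gamma functions must be estimated uniformly in two complex variables. It also analyses the Dirichlet series of $\Sing_{a,b}(r)$ by means of symmetric polynomials, and quotes an Euler product identity from \cite{CK}. Beta integrals appear again in the heuristic treatment of higher swaps by Baluyot and Conrey \cite{BC}. We make three simplifications.

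First, we truncate the Fourier transform of $\omega$ smoothly, once, at the start. The partition of unity can then be inserted and removed exactly, and no range of summation has to be extended afterwards.

Second, we integrate over $t$ first and use $v=\log(x/(x-r))$ as the variable of integration. One Mellin integral and one contour shift then suffice. The only residue involves a Fourier transform of a smooth function at frequencies $t\asymp T$, so it is negligible. On the new line we simply replace a smooth function of $v$ by its value at $0$. Stirling's formula is not needed.

Third, both sides of the Euler product identity reduce at once to the same double series, \eqref{Sigma} below. The only analytic information that we need about the Euler product comes from absolute convergence.

Several ingredients are borrowed. The heuristic of \cite[Section 3]{CK} contains a linearized form of our substitution, as well as the use of Lemma \ref{FE}. Linearizing the logarithm is a standard device (see \cite{GG}, \cite{BCR}). Done at the outset and estimated trivially, it costs about $K/T$ when $T_0\asymp T$, which is too much for large $\eta$. This is why we approximate only after crossing the pole. The identities \eqref{euler} and \eqref{tail} are due to Conrey and Keating \cite[Section 4]{CK}. We follow their proof of \eqref{tail} and give a shorter one of \eqref{euler}. The use of test functions depending on $r$ in Section \ref{sec:off} is taken from \cite{HN}.

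\subsection{Conventions and Notation}
We set $\delta=c/10$ and take $T$ large; in particular all elements of $\I$ and $\J$ have modulus at most $\delta$. Implied constants may depend on the fixed parameters, on $\varphi$, and on the constants in the hypotheses. An estimate containing $B$ holds for every fixed $B>0$. The symbol $\int_{(c)}$ denotes integration upwards along $\Re(s)=c$, and $p$ is always a prime. The only facts about $\zeta$ that we use, besides its Dirichlet series and Euler product, are its simple pole, its functional equation, and the bound $\zeta(z)\ll1+|z|$ for $\Re(z)\ge\delta$, $|z-1|\ge\frac14$.

\section{Preliminaries}

Fix $\e$ with $0<\e<\nu-(1-\beta)(1+\eta)$, and put
\[
 \lambda=\frac{T^\e}{T_0},\qquad P=T\lambda .
\]
By \eqref{omega} we have $P\to\infty$ and $\lambda K^{1-\beta}\to0$. Thus $\lambda\to0$, and we may assume that
\begin{equation}\label{lambda}
 P>1,\qquad \lambda\le\tfrac1{100}K^{\beta-1}\le\tfrac1{100}.
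\end{equation}
Since $\e$ can be arbitrarily small, it suffices to prove Theorem \ref{main} with the error term $O(P^{1+C}K^{\vartheta+\e})$.

\subsection{Properties of $\omega$}
Fix a smooth function $\psi$ that is supported in $[-1,1]$ and equals $1$ on $[-\frac12,\frac12]$. Let
\[
 \Omega(v)=\int_\R\omega(t)e^{-itv}\,dt,\qquad \Omega_0(v)=\Omega(v)\psi(v/\lambda).
\]
We have $\Omega^{(j)}(v)\ll_jT^{j+1}$ trivially, and $\Omega(v)\ll T(1+T_0|v|)^{-B}$ by partial integration. Now $1/\lambda<T$, and $\Omega_0(v)=\Omega(v)$ unless $T_0|v|\ge T^\e/2$. Hence
\begin{equation}\label{Omega}
 \Omega_0^{(j)}(v)\ll_jT^{j+1},\qquad \Omega(v)-\Omega_0(v)\ll T^{-B}(1+|v|)^{-2}.
\end{equation}
The functional equation of $\zeta$ will enter in the following classical form.

\begin{lem}\label{FE}
If $0<\Re(z)<1$, then
\[
 \zeta(z)\int_\R\Omega(v)|v|^{z-1}\,dv=\zeta(1-z)\int_\R\omega(t)\Big(\frac t{2\pi}\Big)^{-z}dt .
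\]
\end{lem}

\begin{proof}
For $\xi>0$, Fubini's theorem gives
\[
 \int_\R\Omega(v)e^{-\xi|v|}|v|^{z-1}\,dv=\Gamma(z)\int_\R\omega(t)\big((\xi+it)^{-z}+(\xi-it)^{-z}\big)\,dt .
\]
Letting $\xi\to0$, we find by dominated convergence that
\[
 \int_\R\Omega(v)|v|^{z-1}\,dv=2\Gamma(z)\cos\Big(\frac{\pi z}2\Big)\int_\R\omega(t)t^{-z}\,dt .
\]
Now use $2\Gamma(z)\cos(\frac{\pi z}2)\zeta(z)=(2\pi)^z\zeta(1-z)$.
\end{proof}

\subsection{Properties of $\varphi$}
For $\Re(s)>0$ and $v\in\R$, let
\[
 \Psi(s,v)=\int_0^\infty\varphi(u)\varphi(e^vu)u^{s-1}\,du .
\]
This is holomorphic in $s$ and smooth in $v$, and $\Psi(s,0)=\Phi_2(s)$. Differentiating in $v$ and then integrating by parts repeatedly in $u$, we obtain
\begin{equation}\label{Psi}
 \frac{\partial^j}{\partial v^j}\Psi(s,v)\ll_j(1+|s|)^{-B}\qquad(j\ge0,\ |v|\le1,\ c\le\Re(s)\le2).
\end{equation}
For $u>0$, $|v|\le1$ and $c\le\sigma\le2$, Mellin inversion gives
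\begin{equation}\label{mellin}
 \varphi(u)\varphi(e^vu)=\frac1{2\pi i}\int_{(\sigma)}\Psi(s,v)u^{-s}\,ds .
\end{equation}

\section{Setting up the evaluation of $\D_{\I,\J;\omega}(K)$}

Let
\[
 F(x,y)=\frac{\varphi(x/K)\varphi(y/K)}{\sqrt{xy}}\,\Omega_0\Big(\log\frac xy\Big)
\]
for $x,y>0$, and let $F=0$ elsewhere. We integrate term by term in the definition of $\D_{\I,\J;\omega}(K)$ and replace $\Omega$ by $\Omega_0$. Only $m,n\le2K$ occur, so \eqref{Omega} gives
\[
 \D_{\I,\J;\omega}(K)=\sum_{m,n\ge1}\sigma_\I(m)\sigma_\J(n)F(m,n)+O(1).
\]
By \eqref{mellin} with $v=0$ and $\sigma=c$, the terms with $m=n$ add up to
\[
 \Omega(0)\sum_{n=1}^\infty\frac{\sigma_\I(n)\sigma_\J(n)}n\varphi\Big(\frac nK\Big)^2=\M_0 .
\]
Write $\D^{\mathrm{off}}$ for the sum of the terms with $m\ne n$. Theorem \ref{main} is now reduced to the next proposition, which we prove in Sections \ref{sec:off}--\ref{sec:H}.

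\begin{prop}\label{off}
Under the hypotheses of Theorem \ref{main},
\[
 \D^{\mathrm{off}}=\M_1+O(P^{1+C}K^{\vartheta+\e}).
\]
\end{prop}

\section{Off-Diagonal Terms}\label{sec:off}

This section contains our only use of the additive divisor conjecture.

\begin{prop}\label{first}
We have
\[
 \D^{\mathrm{off}}=\sum_{a\in\I,\,b\in\J}\kappa_{a,b}N_{a,b}+O(P^{1+C}K^{\vartheta+\e}),
\]
where
\begin{equation}\label{Ndef}
 N_{a,b}=\sum_{r\ne0}\Sing_{a,b}(r)\int_{\max(0,r)}^\infty\frac{F(x,x-r)}{x^a(x-r)^b}\,dx .
\end{equation}
\end{prop}

\begin{proof}
Take a smooth partition of unity $\sum_XW(y/X)=1$ on $y>0$, where $W$ is supported in $[1.2,1.8]$ and $X$ runs over the integer powers of $5/4$. Let $W_1$ be smooth, supported in $[1,2]$, and equal to $1$ on $[1.1,1.9]$. For each integer $r\ne0$, put
\[
 f_{r,X}(x,y)=\frac XT\,W_1\Big(\frac xX\Big)W\Big(\frac yX\Big)F(y+r,y).
\]
If $W(y/X)F(y+r,y)\ne0$, then $X\le y\le2K$ and $1\le|r|\le(e^\lambda-1)y\le2\lambda X$, and therefore $W_1((y+r)/X)=1$. It follows that $f_{r,X}$ vanishes identically unless
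\begin{equation}\label{range}
 \frac1{2\lambda}\le X\le2K,\qquad |r|\le R:=2\lambda X,
\end{equation}
and that
\begin{equation}\label{partition}
 F(x,x-r)=\sum_X\frac TXf_{r,X}(x,x-r).
\end{equation}

We check the hypotheses of \eqref{AD} in the range \eqref{range}, with $Y=X$. The number $X$ is large because $\lambda\to0$, the shifts are $O(1/\log X)$ because $X\le2K$, and $1\le R\le X^\beta$ by \eqref{lambda}. For $y\in[X,2X]$ and $j\ge1$, the $j$-th derivative of $\log(1+r/y)$ is $\ll_j|r|X^{-j-1}\ll\lambda X^{-j}$. So the chain rule and \eqref{Omega} give
\[
 \frac{d^n}{dy^n}\,\Omega_0\Big(\log\Big(1+\frac ry\Big)\Big)\ll_n\sum_{j=0}^nT^{j+1}\lambda^jX^{-n}\ll_nTP^nX^{-n}.
\]
Apart from $T^{-1}\Omega_0(\log(1+r/y))$, the factors of $f_{r,X}$ are $X/\sqrt{y(y+r)}$ and four cutoffs. Their $j$-th derivatives are $O_j(X^{-j})$, since $X\le2K$. Hence $x^my^nf_{r,X}^{(m,n)}(x,y)\ll_{m,n}P^n$.

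By \eqref{partition} we have $\D^{\mathrm{off}}=\sum_X\frac TX\sum_{1\le|r|\le R}D_{f_{r,X}}(r)$, and we apply \eqref{AD} for each $X$. By \eqref{partition} again, the main terms add up to exactly $\sum_{a,b}\kappa_{a,b}N_{a,b}$. The errors contribute
\[
 \ll\sum_{X\le2K}\frac TX\cdot\lambda X\cdot P^CX^{\vartheta+\e}\ll P^{1+C}K^{\vartheta+\e}.\qedhere
\]
\end{proof}

\section{Completing the proof of Proposition \ref{off}}

What remains is an unconditional evaluation of $N_{a,b}$.

\begin{prop}\label{second}
For $a\in\I$ and $b\in\J$, we have $N_{a,b}=J_{a,b}+O(PK^c)$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{off}]
By \eqref{size} and \eqref{spacing}, $\kappa_{a,b}\ll(\log T)^{k+\ell-2}$. Since $c<\frac12\le\vartheta$, the result follows from Propositions \ref{first} and \ref{second}.
\end{proof}

From now on we fix $a$ and $b$, and we always write
\[
 z=s+a+b .
\]
We need the following description of the Dirichlet series $H(s)=\sum_{r\ge1}\Sing_{a,b}(r)r^{-z}$. It is proved in Section \ref{sec:H}.

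\begin{prop}\label{H}
For $\Re(z)>1$ the series $H(s)$ converges absolutely and equals $\zeta(z)E(s)$, where $E(s)$ is holomorphic and $O(1)$ in the half-plane $\Re(s)\ge c$. On the line $\Re(s)=c$ we have
\begin{equation}\label{euler}
 E(s)=\Z(\I'_s,\J')\,\A(\I'\cup\{-b-s\},\J'_s\cup\{-a\}).
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition \ref{second}]
\emph{Step 1: the substitution.} In \eqref{Ndef}, put $y=x-r$ and $v=\log(x/y)$. Then $v$ runs over the half-line on which $rv>0$, and
\[
 y=\frac{|r|}{|e^v-1|},\qquad x=e^vy,\qquad \Big|\frac{dx}{dv}\Big|=\frac{e^vy}{|e^v-1|}.
\]
The integral in \eqref{Ndef} becomes
\[
 \int_{rv>0}\Omega_0(v)\,\frac{e^{(\frac12-a)v}}{|e^v-1|}\,\varphi\Big(\frac yK\Big)\varphi\Big(\frac{e^vy}K\Big)y^{-a-b}\,dv .
\]
We insert \eqref{mellin} with $u=y/K$ and $\sigma=2$, and sum over $r$. All sums and integrals converge absolutely. Since $\Sing_{a,b}$ is even, each sign of $r$ produces the series $H(s)$, and the two half-lines join to give
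\begin{equation}\label{exact}
 N_{a,b}=\int_\R\Omega_0(v)\,\frac1{2\pi i}\int_{(2)}Q(s,v)\,|v|^{z-1}K^s\zeta(z)E(s)\,ds\,dv,
\end{equation}
where
\[
 Q(s,v)=e^{(\frac12-a)v}\Big(\frac{e^v-1}v\Big)^{z-1}\Psi(s,v).
\]
The function $(e^v-1)/v$ is smooth and positive on $\R$, with value $1$ at $v=0$. Therefore $Q$ satisfies the same bounds \eqref{Psi} as $\Psi$, and $Q(s,0)=\Phi_2(s)$.

\emph{Step 2: the pole.} For each $v\ne0$ in the support of $\Omega_0$, move the inner integral in \eqref{exact} to $\Re(s)=c$. The only pole crossed is at $s_0=1-a-b$, where $z=1$ and the factor $|v|^{z-1}$ disappears. Its contribution to \eqref{exact} is
\[
 K^{s_0}E(s_0)\int_\R\Omega_0(v)h(v)\,dv,\qquad h(v)=\psi(v)Q(s_0,v),
\]
since $\psi=1$ on the support of $\Omega_0$. The function $h$ is supported in $[-1,1]$ and has $h^{(j)}\ll_j1$, so its Fourier transform decays rapidly. As $\omega$ is supported on $t\asymp T$, we deduce from \eqref{Omega} that
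\[
 \int_\R\Omega_0(v)h(v)\,dv=\int_\R\omega(t)\int_\R h(v)e^{-itv}\,dv\,dt+O(T^{-B})\ll T^{-B}.
\]
Thus the pole contributes $O(1)$.

\emph{Step 3: the new line.} On $\Re(s)=c$ we have $8\delta\le\Re(z)\le12\delta<\frac35$, so we may integrate over $v$ first. The mean value theorem gives
\[
 Q(s,v)=\Phi_2(s)+O\big(|v|(1+|s|)^{-3}\big)\qquad(|v|\le1),
\]
and $\int_\R|\Omega_0(v)||v|^{\Re(z)}\,dv\ll T\lambda=P$. We use this approximation, and then replace $\Omega_0$ by $\Omega$ by means of \eqref{Omega}. The result is
\[
 \int_\R\Omega_0(v)Q(s,v)|v|^{z-1}\,dv=\Phi_2(s)\int_\R\Omega(v)|v|^{z-1}\,dv+O\big(P(1+|s|)^{-3}\big).
\]
Since $K^s\zeta(z)E(s)\ll K^c(1+|s|)$, Lemma \ref{FE} yields
\[
 N_{a,b}=\frac1{2\pi i}\int_{(c)}\Phi_2(s)K^sE(s)\zeta(1-z)\int_\R\omega(t)\Big(\frac t{2\pi}\Big)^{-z}dt\,ds+O(PK^c).
\]
By \eqref{euler}, the main term is $J_{a,b}$.
\end{proof}

\section{The function $H(s)$}\label{sec:H}

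It remains to prove Proposition \ref{H}. For a prime $p$ and $m,n\ge0$, put
\[
 x_m=\frac{\sigma_{\I'}(p^m)}{p^{m(1-a)}},\qquad y_n=\frac{\sigma_{\J'}(p^n)}{p^{n(1-b)}}.
\]
The divisor bound gives $\sigma_{\I'}(n),\sigma_{\J'}(n)\ll n^{3\delta/2}$, so $x_m,y_m\ll p^{-m(1-3\delta)}$. The sums of the two sequences are
\[
 S_1=\sum_{m\ge0}x_m=\prod_{a'\in\I'}(1-p^{-1+a-a'})^{-1},\qquad
 S_2=\sum_{n\ge0}y_n=\prod_{b'\in\J'}(1-p^{-1+b-b'})^{-1}.
\]
The next lemma identifies $G_\I$ and $G_\J$ with the tails of these series.

\begin{lem}\label{Glem}
For $j\ge0$ we have
\begin{equation}\label{tail}
 \frac{G_\I(1-a,p^j)}{p^{j(1-a)}}=\frac1{S_1}\sum_{m\ge j}x_m,\qquad
 \frac{G_\J(1-b,p^j)}{p^{j(1-b)}}=\frac1{S_2}\sum_{n\ge j}y_n .
\end{equation}
Moreover, $G_\I(1-a,q)$ and $G_\J(1-b,q)$ are $O(q^{2\delta})$.
\end{lem}

\begin{proof}
By symmetry it suffices to treat $G_\I$, and the case $j=0$ is trivial. For $j\ge1$, the definition \eqref{Gdef} reads
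\[
 G_\I(1-a,p^j)=\frac p{p-1}\big(g_\I(1-a,p^j)-p^{-a}g_\I(1-a,p^{j-1})\big).
\]
At $s=1-a$, the denominator in the definition of $g_\I$ is $\frac p{p-1}S_1$. Also, $\sigma_\I(p^m)-p^{-a}\sigma_\I(p^{m-1})=\sigma_{\I'}(p^m)$ for $m\ge1$. Hence
\[
 G_\I(1-a,p^j)=\frac1{S_1}\sum_{m\ge j}\frac{\sigma_{\I'}(p^m)}{p^{(m-j)(1-a)}},
\]
which is \eqref{tail}. As $|1/S_1|\le2^k$, it follows that $G_\I(1-a,p^j)\ll p^{3j\delta/2}$ uniformly in $p$ and $j$. So $|G_\I(1-a,p^j)|\le p^{2j\delta}$ for all prime powers $p^j$ beyond a fixed bound, and multiplicativity gives the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{H}]
Let $\gamma(q)=G_\I(1-a,q)G_\J(1-b,q)q^{-2+a+b}$, so that $\gamma(q)\ll q^{-2+6\delta}$ by Lemma \ref{Glem}. For $\Re(z)>1$, inserting $c_q(r)=\sum_{d\mid(q,r)}d\,\mu(q/d)$ turns $H(s)$ into an absolutely convergent triple sum. Summing over $r$ first, we get $H(s)=\zeta(z)E(s)$ with
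\[
 E(s)=\sum_{q=1}^\infty\gamma(q)\sum_{d\mid q}\mu(q/d)\,d^{1-z}.
\]
If $\Re(s)\ge c$, then $\Re(z)\ge8\delta$, so the inner sum is $O(q^{1-7\delta})$ and the $q$-th term is $O(q^{-1-\delta})$. Thus $E(s)$ is holomorphic and bounded in this half-plane, and has an Euler product $\prod_pE_p$ there.

Now let $\Re(s)=c$ and put $w=p^{1-z}$, so that $1<|w|<p$. The series
\begin{equation}\label{Sigma}
 \Sigma=\sum_{m,n\ge0}x_my_n\,w^{\min(m,n)}
\end{equation}
converges absolutely, because $|w|^{\min(m,n)}\le p^{(m+n)/2}$. We express the $p$-factor of each side of \eqref{euler} in terms of $\Sigma$.

On the left side, \eqref{tail} gives a telescoping sum:
\[
 E_p=1+\sum_{j\ge1}\gamma(p^j)(w^j-w^{j-1})
 =\frac1{S_1S_2}\sum_{m,n\ge0}x_my_n\bigg(1+\sum_{j=1}^{\min(m,n)}(w^j-w^{j-1})\bigg)=\frac{\Sigma}{S_1S_2}.
\]

On the right side, let $U=\I'\cup\{-b-s\}$ and $V=\J'_s\cup\{-a\}$. By Dirichlet convolution,
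\[
 \sigma_U(p^j)=\sum_{m=0}^j\sigma_{\I'}(p^m)p^{(j-m)(b+s)}=p^{j(b+s)}\sum_{m=0}^jx_mw^m
\]
and
\[
 \sigma_V(p^j)=\sum_{n=0}^j\sigma_{\J'}(p^n)p^{-ns+(j-n)a}=p^{ja}\sum_{n=0}^jy_nw^n .
\]
Therefore
\[
 \sum_{j\ge0}\frac{\sigma_U(p^j)\sigma_V(p^j)}{p^j}
 =\sum_{m,n\ge0}x_my_n\sum_{j\ge\max(m,n)}w^{m+n-j}=\frac{\Sigma}{1-w^{-1}}.
\]
Separating the pairs with $u=-b-s$ or $v=-a$, we also have
\[
 \prod_{u\in U,\,v\in V}(1-p^{-1-u-v})=\frac{1-w^{-1}}{S_1S_2}\prod_{a'\in\I',\,b'\in\J'}(1-p^{-1-s-a'-b'}).
\]
The last product is the reciprocal of the $p$-factor of $\Z(\I'_s,\J')$, whose Euler product converges absolutely. By \eqref{Adef}, the $p$-factor of $\Z(\I'_s,\J')\A(U,V)$ is therefore $\Sigma/(S_1S_2)=E_p$. This proves \eqref{euler}.
\end{proof}

Formally, $\Sigma$ is the $p$-factor of $\sum_{m,n}\sigma_{\I'}(m)\sigma_{\J'}(n)m^{a-1}n^{b-1}\gcd(m,n)^{1-z}$. Sums of this shape are familiar from the twisted second moment of Balasubramanian, Conrey and Heath-Brown \cite{BCHB}.

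\begin{thebibliography}{99}

\bibitem{BCHB} R. Balasubramanian, J. B. Conrey and D. R. Heath-Brown, \emph{Asymptotic mean square of the product of the Riemann zeta-function and a Dirichlet polynomial}, J. Reine Angew. Math. \textbf{357} (1985), 161--181.

\bibitem{BC} S. Baluyot and B. Conrey, \emph{Moments of zeta and correlations of divisor-sums: stratification and Vandermonde integrals}, arXiv:2206.04821.

\bibitem{BCR} S. Bettin, V. Chandee and M. Radziwi{\l}{\l}, \emph{The mean square of the product of $\zeta(s)$ with Dirichlet polynomials}, arXiv:1411.7764.

\bibitem{CHN} F. \c{C}i\c{c}ek, A. Hamieh and N. Ng, \emph{Mean values of long Dirichlet polynomials with divisor coefficients}, Algebra Number Theory \textbf{19} (2025), no. 7; arXiv:2309.08057.

\bibitem{CFKRS} J. B. Conrey, D. W. Farmer, J. P. Keating, M. O. Rubinstein and N. C. Snaith, \emph{Integral moments of $L$-functions}, Proc. London Math. Soc. (3) \textbf{91} (2005), 33--104.

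\bibitem{CG} J. B. Conrey and S. M. Gonek, \emph{High moments of the Riemann zeta-function}, Duke Math. J. \textbf{107} (2001), 577--604.

\bibitem{CK} B. Conrey and J. P. Keating, \emph{Moments of zeta and correlations of divisor-sums: III}, Indag. Math. \textbf{26} (2015), 736--747; arXiv:1506.06844.

\bibitem{GG} D. A. Goldston and S. M. Gonek, \emph{Mean value theorems for long Dirichlet polynomials and tails of Dirichlet series}, Acta Arith. \textbf{84} (1998), 155--192.

\bibitem{HN} A. Hamieh and N. Ng, \emph{Mean values of long Dirichlet polynomials with higher divisor coefficients}, Adv. Math. \textbf{410} (2022), part B; arXiv:2105.03525.

\bibitem{HY} C. P. Hughes and M. P. Young, \emph{The twisted fourth moment of the Riemann zeta function}, J. Reine Angew. Math. \textbf{641} (2010), 203--236.

\bibitem{KS} J. P. Keating and N. C. Snaith, \emph{Random matrix theory and $\zeta(1/2+it)$}, Comm. Math. Phys. \textbf{214} (2000), 57--89.

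\bibitem{Ng} N. Ng, \emph{The sixth moment of the Riemann zeta function and ternary additive divisor sums}, Discrete Anal. (2021), Paper No. 6.

\end{thebibliography}

\end{document}
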